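\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{{\rm d}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Pp}{\mathcal P}
\newcommand{\e}{\varepsilon}

\title{A short proof of the particle approximation of the doubly parabolic Keller-Segel equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fournier and Toma\v sevi\'c proved that, for a small sensitivity, the singular path-dependent particle system attached to the planar parabolic-parabolic Keller-Segel equation exists, that its empirical measures are tight, and that their limit points solve a nonlinear martingale problem. We give a short proof of this theorem, with a threshold at least as large as theirs for all values of the parameters. The memory is handled one time lag at a time. Over each lag, the drift is removed by Jensen's inequality and the noise by rearrangement, and what remains is computed by scaling. This replaces the two-time It\^o formula and the variational lemma of the original proof.
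\end{abstract}

\section{Introduction and main results}

We are concerned with the Keller-Segel model of chemotaxis \cite{KS} in $\R^2$,
\begin{equation}\label{pde}
\partial_t\rho=\Delta\rho-\chi\nabla\cdot(\rho\nabla c),\qquad \theta\,\partial_t c=\Delta c-\lambda c+\rho,
\end{equation}
in which $\rho_t$ is the distribution of the cells and $c_t$ the concentration of the substance that attracts them. Throughout, $\chi>0$, $\theta>0$, $\lambda\geq0$, $\rho_0\in\Pp(\R^2)$, and $c_0\geq 0$ belongs to $L^p(\R^2)$ for some $p>2$. The second equation is solved by $c_t=b_t+\int_0^tK_u*\rho_{t-u}\,\dd u$, where
$$
K_u(z)=\frac1{4\pi u}\exp\Big(-\frac{\lambda u}\theta-\frac{\theta|z|^2}{4u}\Big),\qquad b_t=\theta K_t*c_0 .
$$
H\"older's inequality gives
\begin{equation}\label{estb}
\|\nabla b_t\|_\infty\leq Ct^{-\frac12-\frac1p},\qquad \|\nabla^2 b_t\|_\infty\leq Ct^{-1-\frac1p}.
\end{equation}
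Inserting this formula for $c$ in the first equation, as in Talay-Toma\v sevi\'c \cite{TT}, leads to the next two notions, which we take from \cite{FT}. The path space $\Cc=C([0,\infty),\R^2)$ carries the topology of locally uniform convergence, and spaces of probability measures carry the weak topology.

\begin{mydef}
A law $\Q\in\Pp(\Cc)$, with time marginals $(\Q_t)_{t\geq 0}$, solves $(\mathcal{MP})$ with initial law $\rho_0$ if $\Q_0=\rho_0$, if for all $T>0$
\begin{equation}\label{MPint}
\int_0^T\!\!\int_0^t\!\int_{\R^2}\!\int_{\R^2}(K_u+|\nabla K_u|)(z-z')\,\Q_{t-u}(\dd z')\,\Q_t(\dd z)\,\dd u\,\dd t<\infty,
\end{equation}
and if for all $\varphi\in C^2_c(\R^2)$, with $x$ the canonical process, the following is a $\Q$-martingale:
$$
M^\varphi_t=\varphi(x_t)-\varphi(x_0)-\int_0^t\Big[\Delta\varphi(x_s)+\chi\nabla\varphi(x_s)\cdot\Big(\nabla b_s(x_s)+\int_0^s(\nabla K_u*\Q_{s-u})(x_s)\,\dd u\Big)\Big]\dd s.
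$$
\end{mydef}

Taking expectations in $M^\varphi$ gives the weak form of \eqref{pde} for $\rho_t=\Q_t$. For $x,y\in\Cc$ and $\e\in[0,1]$, we now set
$$
D^\e_t(x,y)=\ind_{\{t>\e\}}\Big(\nabla b_t(x_t)+\int_\e^t\nabla K_u(x_t-y_{t-u})\,\dd u\Big),
$$
where, if $\e=0$, the integral is read as $0$ when it does not converge absolutely. We consider the system
\begin{equation}\label{PS}
X^i_t=X^i_0+\sqrt2\,W^i_t+\int_0^tB^i_s\,\dd s,\qquad B^i_s=\frac\chi{N-1}\sum_{j\neq i}D^\e_s(X^i,X^j),\qquad i=1,\dots,N.
\end{equation}

\begin{mydef}
Let $N\geq2$. An $N$-Keller-Segel particle system is a family $(X^1,\dots,X^N)$ of continuous adapted $\R^2$-valued processes, on a filtered probability space carrying a $2N$-dimensional Brownian motion $(W^1,\dots,W^N)$, such that a.s.
\begin{equation}\label{PSint}
\int_0^T\!\!\int_0^t|\nabla K_u(X^i_t-X^j_{t-u})|\,\dd u\,\dd t<\infty\qquad\text{for all $T>0$ and $i\neq j$,}
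\end{equation}
and \eqref{PS} holds with $\e=0$.
\end{mydef}

To define our threshold, put $\ell=3/\sqrt2$ and, for $q\in(1,2)$ and $\delta>0$,
\begin{gather}
\Lambda(q,\delta)=\frac1{2\pi\sqrt e}\Big[\Big(\frac{\ell+\delta}{2-q}\Big)^q+\Big(\frac{q\theta}{2(q-1)\delta}\Big)^q\Big]^{\frac1q},\label{Lambda}\\
\bar\chi_{\theta,p}=\sup\Big\{\frac1{\Lambda(q,\delta)}\;:\;1<q<\frac{2p}{p+2},\ \delta>0\Big\}.\notag
\end{gather}

\begin{theorem}\label{main}
Assume that $\chi<\bar\chi_{\theta,p}$, and let an exchangeable law on $(\R^2)^N$ be given for each $N\geq2$.

\smallskip
(i) For each $N\geq2$, there is an exchangeable $N$-Keller-Segel particle system $(X^{i,N})_{1\leq i\leq N}$ with this initial law.

\smallskip
(ii) Let $\mu^N=\frac1N\sum_{i=1}^N\delta_{X^{i,N}}$ be the empirical measure of the system built in (i). If $\mu^N_0\to\rho_0$ in probability, then $(\mu^N)_{N\geq2}$ is tight in $\Pp(\Cc)$, and each of its (possibly random) limit points in law a.s. solves $(\mathcal{MP})$ with initial law $\rho_0$.
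\end{theorem}

\paragraph{About the threshold.}
Fournier and Toma\v sevi\'c \cite[Theorem 4]{FT} prove these conclusions when $\chi$ is below a number $\chi^*_{\theta,p}$. We check in Proposition~\ref{compare} that
$$
\bar\chi_{\theta,p}\geq\chi^*_{\theta,p}\qquad\text{for all $\theta>0$ and $p>2$,}
$$
so that Theorem~\ref{main} contains their result. For $p>3.5$, the admissible values listed in \cite[Remark 15]{FT} are $3.28$ as $\theta\to0$, $1.39$ at $\theta=1$, and $1.65/\sqrt\theta$ as $\theta\to\infty$. Here they become $4.88$, $1.79$ and $3.25/\sqrt\theta$. They remain far from the value $8\pi$ known for the equation itself, see Calvez-Corrias \cite{CC}.

\paragraph{References.}
In dimension one, Jabir-Talay-Toma\v sevi\'c \cite{JTT} obtain propagation of chaos for this system through Girsanov's theorem. Mollified systems are treated by Stevens \cite{St} and Chen-Wang-Yang \cite{CWY}. In the plane and without mollification, the only proof we know of is that of \cite{FT}. Its authors have recently carried it over to a two-species system \cite{FT2}, with the same functional inequality and the same threshold.

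We keep the guiding idea of \cite{FT}, called Markovianization there: the drift is estimated in $L^q$, for some $q\in(1,2)$, by comparison with the inverse of the current distance between two particles. Lemma~\ref{hardy} is a version of the two-particle moment computation of Fournier-Jourdain \cite{FJ} and Fournier-Tardy \cite{FTa}, also used in \cite{FT}. The passages to the limit follow the usual scheme, see \cite{Sz,FJ,FT}. Inequalities \eqref{bathtub} and \eqref{rearr} are classical (they are cases of the bathtub principle and of the Hardy-Littlewood rearrangement inequality, see \cite{LL}), and we recall their one-line proofs. Our contribution is the functional $J_T$ of Section~\ref{sec:main} and its direct estimate, Lemma~\ref{memory}. No result of \cite{FT} is used.

\paragraph{Strategy.}
In \cite{FT}, the memory is controlled by applying It\^o's formula to a singular function of $(t-s,X^1_t-X^2_s)$ and integrating in $s$. This produces further singular path integrals, which are compared with each other through a sharp functional inequality, proved by a variational argument. We simply write, for a lag $u>0$,
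$$
X^1_{s+u}-X^2_s=(X^1_s-X^2_s)+\sqrt2\,(W^1_{s+u}-W^1_s)+\int_s^{s+u}B^1_t\,\dd t .
$$
At the scale $\sqrt u$, the kernel $\nabla K_u$ has a fixed bounded profile. If the last term is small at this scale, it only widens the profile. If not, we bound the profile by its maximum and charge the cost to $B^1$. The Gaussian term is independent of the first one and can be discarded. Integrating over the lags bounds the $L^q$ norm of the interaction by those of $|X^1-X^2|^{-1}$ and $B^1$. The former is in turn bounded by the latter, and the estimate closes when $\chi\Lambda<1$. The quantity that we estimate also controls the contribution of the short lags, so this single bound serves for both limits $\e\to0$ and $N\to\infty$.

\paragraph{Plan of the paper.}
The estimate is proved in Section~\ref{sec:main}. Tightness, Theorem~\ref{main}-(i) and Theorem~\ref{main}-(ii) are deduced from it in Sections~\ref{sec:tight}, \ref{sec:ex} and~\ref{sec:conv}. Section~\ref{sec:const} compares the two thresholds.

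\section{Main computation}\label{sec:main}

Until the end of Section~\ref{sec:conv}, we fix $q\in(1,\frac{2p}{p+2})$ and $\delta>0$ such that $\chi\Lambda<1$, where $\Lambda=\Lambda(q,\delta)$. The horizon $T>0$ is arbitrary, and for a process $Y$ we write
$$
\|Y\|=\Big(\E\int_0^T|Y_t|^q\,\dd t\Big)^{1/q}.
$$
Constants $C$ may depend on $T,\chi,\theta,p,c_0,q,\delta$, but never on $N$, on the cutoff, or on the initial positions.

For $\e>0$, the functional $D^\e_t$ is bounded, and Lipschitz for the uniform norm on $[0,t]$, uniformly in $t$. This follows from \eqref{estb} and from $|\nabla K_u|\leq Cu^{-3/2}$, $|\nabla^2K_u|\leq Cu^{-2}$. Given an initial condition with the prescribed law, independent of $W$, Picard iteration thus provides a unique solution $(X^{i,N,\e})_{1\leq i\leq N}$ of \eqref{PS}. It is adapted and exchangeable.

Let $h:\R\to(0,1]$ be the continuous nonincreasing function given by
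$$
h(z)=1\quad\text{if }z\leq1,\qquad h(z)=ze^{(1-z^2)/2}\quad\text{if }z\geq1 .
$$
We parametrize the lags as $\tau_r=\theta/(2r^2)$, $r>0$, and define, for $x,y\in\Cc$,
$$
J_T(x,y)=\int_0^T\!\!\int_0^\infty qr^{q-1}g_t(r)\,\dd r\,\dd t,\qquad\text{where}\quad g_t(r)=h\big(r|x_t-y_{t-\tau_r}|\big)\ind_{\{\tau_r<t\}} .
$$
By Fatou's lemma, $J_T:\Cc^2\to[0,\infty]$ is lower semicontinuous. This section is devoted to the following bound.

\begin{proposition}\label{key}
For all $N\geq2$ and $\e\in(0,1]$, the solution of \eqref{PS} satisfies
$$
\|B^1\|+\E\big[J_T(X^{1,N,\e},X^{2,N,\e})\big]\leq C .
$$
\end{proposition}

We first list what $J_T$ controls.

\begin{lemma}\label{path}
If $J_T(x,y)<\infty$ and $0\leq\e\leq\eta\leq1$, then
\begin{gather}
\int_0^T\!\!\int_0^t(K_u+|\nabla K_u|)(x_t-y_{t-u})\,\dd u\,\dd t\leq CJ_T(x,y),\label{Ja}\\
\int_0^T|D^\e_t(x,y)-D^\eta_t(x,y)|\,\dd t\leq C\eta^{\frac{q-1}2}\big(1+J_T(x,y)\big),\label{Jb}\\
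\Big(\int_0^T|D^\e_t(x,y)|^q\,\dd t\Big)^{1/q}\leq C+\frac{J_T(x,y)^{1/q}}{2\pi\sqrt e}.\label{Jc}
\end{gather}
\end{lemma}

\begin{proof}
Since $q(\frac12+\frac1p)<1$, and hence $\frac12-\frac1p>\frac{q-1}2$, we get from \eqref{estb} that $\int_0^T\|\nabla b_t\|_\infty^q\dd t\leq C$ and $\int_0^\eta\|\nabla b_t\|_\infty\dd t\leq C\eta^{(q-1)/2}$. This settles the terms involving $b$.

For $u=\tau_r$, we have $|\dd u/\dd r|=\theta r^{-3}$ and
$$
\frac{\theta}{r^3}K_u(z)\leq\frac{e^{-r^2|z|^2/2}}{2\pi r}\leq\frac{h(r|z|)}{2\pi r},\qquad
\frac{\theta}{r^3}|\nabla K_u(z)|\leq\frac{r|z|e^{-r^2|z|^2/2}}{2\pi}\leq\frac{h(r|z|)}{2\pi\sqrt e}.
$$
Therefore $\int_0^tK_u(x_t-y_{t-u})\dd u\leq\int_0^\infty r^{-1}g_t(r)\dd r$ and, for every $a>0$,
\begin{equation}\label{cv}
\int_0^{t\wedge a}|\nabla K_u(x_t-y_{t-u})|\,\dd u\leq\frac1{2\pi\sqrt e}\int_0^\infty g_t(r)\ind_{\{\tau_r<a\}}\,\dd r .
\end{equation}
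Now \eqref{Ja} holds because $1+r^{-1}\leq Cr^{q-1}$ when $\tau_r<T$, and \eqref{Jb} holds because $\ind_{\{\tau_r<\eta\}}\leq(2\eta/\theta)^{(q-1)/2}r^{q-1}$. Finally, $0\leq g_t\leq1$ gives $\int_0^rg_t\leq r$, so that
\begin{equation}\label{bathtub}
\Big(\int_0^\infty g_t\Big)^q=\int_0^\infty q\Big(\int_0^rg_t\Big)^{q-1}g_t(r)\,\dd r\leq\int_0^\infty qr^{q-1}g_t(r)\,\dd r .
\end{equation}
With \eqref{cv} and Minkowski's inequality, this proves \eqref{Jc}.
\end{proof}

The next two lemmas do not use the form of the drift. In both, $(W^1,W^2)$ is a $4$-dimensional $(\Ff_t)$-Brownian motion, and $X^i_t=X^i_0+\sqrt2W^i_t+\int_0^tB^i_s\dd s$ for $i=1,2$, where $X^i_0$ is $\Ff_0$-measurable and $B^i$ is progressively measurable. We set
$$
m=\max\{\|B^1\|,\|B^2\|\},\qquad R_t=X^1_t-X^2_t,\qquad U=\big\|\,|R|^{-1}\big\|,
$$
and we assume that $m<\infty$.

\begin{lemma}\label{memory}
We have $\displaystyle\ \E[J_T(X^1,X^2)]\leq(\ell+\delta)^q\,U^q+\Big(\frac{q\theta}{2(q-1)\delta}\Big)^qm^q$.
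\end{lemma}

\begin{proof}
{\it Step 1.} For $r>0$ and $s\geq0$, write $r(X^1_{s+\tau_r}-X^2_s)=rR_s+Z_{r,s}+V_{r,s}$, with
$$
Z_{r,s}=\sqrt2\,r\,(W^1_{s+\tau_r}-W^1_s),\qquad V_{r,s}=r\int_s^{s+\tau_r}B^1_t\,\dd t .
$$
The variable $Z_{r,s}$ is independent of $R_s$, and its law $\mathcal N(0,\theta I_2)$ does not depend on $(r,s)$. Let $Z$ have this law and put $H(z)=\E[h(|z+Z|-\delta)]$ for $z\in\R^2$.

The function $f(a)=(qa-q+1)_+$ is convex and nondecreasing, with $f(1)=1$. For all $z,v\in\R^2$,
$$
h(|z+v|)\leq h(|z|-\delta)+f(|v|/\delta).
$$
Indeed, the first term suffices if $|v|\leq\delta$, as $h$ is nonincreasing, and the second suffices if $|v|>\delta$, as $h\leq1$. Setting $t=s+\tau_r$ in the definition of $J_T$, we obtain $\E[J_T(X^1,X^2)]\leq S_1+S_2$, where
$$
S_1=\E\int_0^T\!\!\int_0^\infty qr^{q-1}H(rR_s)\,\dd r\,\dd s,\qquad
S_2=\E\int_0^\infty qr^{q-1}\int_0^{(T-\tau_r)_+}f\Big(\frac{|V_{r,s}|}\delta\Big)\dd s\,\dd r .
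$$

{\it Step 2.} We bound $S_1$. For every $w\in\R^2$,
\begin{equation}\label{rearr}
\int_{\R^2}|z|^{q-2}h(|z+w|-\delta)\,\dd z\leq\int_{\R^2}|z|^{q-2}h(|z|-\delta)\,\dd z .
\end{equation}
Indeed, the radially nonincreasing functions $|z|^{q-2}$ and $h(|z|-\delta)$ are superpositions of indicators of centered discs, and two discs of given radii overlap most when they are concentric. Since $H$ is radial, polar coordinates and \eqref{rearr} give, for $y\in\R^2\setminus\{0\}$,
$$
|y|^q\int_0^\infty qr^{q-1}H(ry)\,\dd r=\frac q{2\pi}\int_{\R^2}|z|^{q-2}H(z)\,\dd z\leq\int_0^\infty qr^{q-1}h(r-\delta)\,\dd r=\E[(\xi+\delta)^q],
$$
where $\xi$ is a random variable with $\PP(\xi>r)=h(r)$. An integration by parts shows that
$$
\E[\xi^2]=\int_0^\infty2rh(r)\,\dd r=3+2\sqrt e\int_1^\infty e^{-r^2/2}\,\dd r=4.31\ldots<\frac92=\ell^2 .
$$
As $q<2$, we get $\E[(\xi+\delta)^q]\leq(\ell+\delta)^q$, whence $S_1\leq(\ell+\delta)^qU^q$.

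\medskip
{\it Step 3.} We bound $S_2$. Since $r\tau_r=\theta/(2r)$, Jensen's inequality and Fubini's theorem give
$$
\int_0^{(T-\tau_r)_+}\!f\Big(\frac{|V_{r,s}|}\delta\Big)\dd s\leq\int_0^{(T-\tau_r)_+}\!\frac1{\tau_r}\int_s^{s+\tau_r}f\Big(\frac{\theta|B^1_t|}{2\delta r}\Big)\dd t\,\dd s\leq\int_0^Tf\Big(\frac{\theta|B^1_t|}{2\delta r}\Big)\dd t .
$$
Moreover, for $a\geq0$,
$$
\int_0^\infty qr^{q-1}f\Big(\frac ar\Big)\dd r=\int_0^{\frac{qa}{q-1}}\big(q^2ar^{q-2}-q(q-1)r^{q-1}\big)\dd r=\Big(\frac{qa}{q-1}\Big)^q .
$$
Taking $a=\theta|B^1_t|/(2\delta)$, we conclude that $S_2\leq\big(\frac{q\theta}{2(q-1)\delta}\big)^q\|B^1\|^q$.
\end{proof}

\begin{lemma}\label{hardy}
We have $\displaystyle\ U\leq\frac m{2-q}+C(1+m)^{1/q}$.
\end{lemma}

\begin{proof}
Let $\nu=2-q\in(0,1)$. For $a>0$, set $n(z)=(a+|z|^2)^{1/2}$, $\psi=n^\nu$ and $U_a=\|1/n(R)\|<\infty$. Then
$$
|\nabla\psi|\leq\nu n^{1-q},\qquad \Delta\psi=\nu n^{-q}\Big(2-q\frac{|z|^2}{n^2}\Big)\geq\nu^2n^{-q}.
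$$
The martingale part of $R$ is $\sqrt2(W^1-W^2)$ and $\nabla\psi$ is bounded. By It\^o's formula and H\"older's inequality,
$$
\E[\psi(R_T)-\psi(R_0)]=\E\int_0^T\big[2\Delta\psi(R_t)+\nabla\psi(R_t)\cdot(B^1_t-B^2_t)\big]\dd t\geq2\nu^2U_a^q-2\nu mU_a^{q-1}.
$$
Since $n$ is $1$-Lipschitz, $|\psi(R_T)-\psi(R_0)|\leq|R_T-R_0|^\nu\leq1+|R_T-R_0|$, whose expectation is at most $C(1+m)$. Hence
$$
(U_a-m/\nu)_+^q\leq U_a^{q-1}(U_a-m/\nu)_+\leq C(1+m),
$$
and we let $a\to0$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We omit the superscripts $N,\e$. The number $m=\|B^1\|=\|B^2\|$ is finite because $\e>0$. By exchangeability, \eqref{Jc} and Minkowski's inequality,
$$
m\leq\chi\|D^\e(X^1,X^2)\|\leq C+\frac{\chi}{2\pi\sqrt e}\,\E[J_T(X^1,X^2)]^{1/q}.
$$
Inserting Lemma~\ref{hardy} in Lemma~\ref{memory}, and using the triangle inequality for the $q$-norm of $\R^2$, we recognize the constant \eqref{Lambda}:
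\begin{equation}\label{loop}
\frac1{2\pi\sqrt e}\,\E[J_T(X^1,X^2)]^{1/q}\leq\Lambda m+C(1+m)^{1/q}.
\end{equation}
Thus $(1-\chi\Lambda)m\leq C(1+m)^{1/q}$. As $\chi\Lambda<1$ and $q>1$, this forces $m\leq C$, and \eqref{loop} then bounds $\E[J_T(X^1,X^2)]$.
\end{proof}

\section{Tightness}\label{sec:tight}

\begin{lemma}\label{tight}
Let $I$ be a set of integers $N\geq2$ such that $(X^{1,N}_0)_{N\in I}$ is tight in $\R^2$. Then $(X^{1,N,\e})_{N\in I,\,\e\in(0,1]}$ is tight in $\Cc$.
\end{lemma}

\begin{proof}
Only the drift term of \eqref{PS} needs attention. For $0\leq s\leq t\leq T$,
$$
\Big|\int_s^tB^1_v\,\dd v\Big|\leq(t-s)^{1-\frac1q}\Big(\int_0^T|B^1_v|^q\,\dd v\Big)^{\frac1q},
$$
and the expectation of the last factor is at most $\|B^1\|\leq C$. Markov's inequality and the Arzel\`a-Ascoli theorem give tightness on $[0,T]$, for every $T$.
\end{proof}

\section{Existence of the particle system}\label{sec:ex}

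Here and in the next section, we use the portmanteau theorem in the following form: if $Y_n\to Y$ in law and $F\geq0$ is lower semicontinuous, then $\E[F(Y)]\leq\liminf_n\E[F(Y_n)]$.

\begin{proof}[Proof of Theorem~\ref{main}-(i)]
{\it Step 1.} Fix $N$ and write $X^\e=(X^{i,N,\e})_{1\leq i\leq N}$. By Lemma~\ref{tight} with $I=\{N\}$ and exchangeability, $(X^\e,W)$ converges in law in $\Cc^{2N}$ along some sequence $\e\to0$. We denote the limit by $(X,W)$, with $X=(X^{i,N})_{1\leq i\leq N}$. The family $X$ is exchangeable and has the prescribed initial law. For each $t$, the independence of $W_{t+\cdot}-W_t$ from $(X^\e_s,W_s)_{s\leq t}$ passes to the limit, so that $W$ is a Brownian motion in the filtration generated by $(X,W)$. By Proposition~\ref{key} and the portmanteau theorem,
\begin{equation}\label{JN}
\E[J_T(X^{i,N},X^{j,N})]\leq C\qquad\text{for all $i\neq j$,}
\end{equation}
with $C$ independent of $N$. Together with \eqref{Ja}, this gives \eqref{PSint}.

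\medskip
{\it Step 2.} Fix $i$. For $\eta\in[0,1]$ and $(x,w)\in\Cc^{2N}$, let
$$
F_\eta(x,w)=\sup_{t\leq T}\Big|x^i_t-x^i_0-\sqrt2\,w^i_t-\frac\chi{N-1}\sum_{j\neq i}\int_0^tD^\eta_s(x^i,x^j)\,\dd s\Big| .
$$
Since $F_\e(X^\e,W)=0$, \eqref{Jb} and Proposition~\ref{key} give $\E[F_\eta(X^\e,W)]\leq C\eta^{(q-1)/2}$ for $0<\e\leq\eta$. As $F_\eta$ is continuous for $\eta>0$, the same bound holds for $\E[F_\eta(X,W)]$. By \eqref{Jb} and \eqref{JN}, $F_0(X,W)$ is then a.s. well defined, with $\E[F_0(X,W)]\leq C\eta^{(q-1)/2}$. Letting $\eta\to0$ shows that $F_0(X,W)=0$ a.s. Since $i$ and $T$ are arbitrary, \eqref{PS} holds with $\e=0$.
\end{proof}

\section{Convergence}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{main}-(ii)]
{\it Step 1.} The law of $X^{1,N}_0$ is $\E[\mu^N_0]$, which converges to $\rho_0$. Hence Lemma~\ref{tight} applies with $I=\{2,3,\dots\}$. As $X^{1,N}$ is a limit in law of the $X^{1,N,\e}$, the sequence $(X^{1,N})_{N\geq2}$ is tight in $\Cc$. For exchangeable families with values in a Polish space, tightness of the first coordinate is equivalent to tightness of the empirical measure \cite[Proposition 2.2]{Sz}. So $(\mu^N)_{N\geq2}$ is tight.

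Let $\mu^N\to\mu$ in law along a subsequence. Then $\mu_0=\rho_0$ a.s. The measure
$$
\Pi^N=\frac1{N(N-1)}\sum_{i\neq j}\delta_{(X^{i,N},X^{j,N})}
$$
is within $2/N$ of $\mu^N\otimes\mu^N$ in total variation, so it converges in law to $\Pi=\mu\otimes\mu$. The map $P\mapsto\langle P,J_T\rangle=\int J_T\,\dd P$ is lower semicontinuous on $\Pp(\Cc^2)$. Thus \eqref{JN} and the portmanteau theorem yield
\begin{equation}\label{JPi}
\E\langle\Pi^N,J_T\rangle\leq C\qquad\text{and}\qquad\E\langle\Pi,J_T\rangle\leq C .
\end{equation}
By \eqref{Ja}, $\mu$ a.s. satisfies \eqref{MPint} for all $T$.

\medskip
{\it Step 2.} Fix $0\leq s<t\leq T$, $\varphi\in C^2_c(\R^2)$, and a bounded continuous $\Phi:\Cc\to\R$ depending only on the path up to time $s$. Constants may now depend on $\varphi$ and $\Phi$. For $\eta\in[0,1]$, set
$$
G_\eta(x,y)=\Phi(x)\Big(\varphi(x_t)-\varphi(x_s)-\int_s^t\big[\Delta\varphi(x_v)+\chi\nabla\varphi(x_v)\cdot D^\eta_v(x,y)\big]\dd v\Big).
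$$
By It\^o's formula,
$$
\langle\Pi^N,G_0\rangle=\frac{\sqrt2}N\sum_{i=1}^N\Phi(X^{i,N})\int_s^t\nabla\varphi(X^{i,N}_v)\cdot\dd W^i_v .
$$
The terms of this sum are orthogonal and bounded in $L^2$, so $\E|\langle\Pi^N,G_0\rangle|\leq CN^{-1/2}$. By \eqref{Jb} and \eqref{JPi},
$$
\E|\langle\Pi^N,G_\eta\rangle|\leq CN^{-1/2}+C\eta^{(q-1)/2}.
$$
For $\eta>0$, $G_\eta$ is bounded and continuous, and letting $N\to\infty$ gives $\E|\langle\Pi,G_\eta\rangle|\leq C\eta^{(q-1)/2}$. Using \eqref{Jb} and \eqref{JPi} once more and letting $\eta\to0$, we find that $\langle\Pi,G_0\rangle=0$ a.s. Integrating first in $y$, which \eqref{MPint} permits, this reads
\begin{equation}\label{mart}
\int_\Cc\Phi\,(M^\varphi_t-M^\varphi_s)\,\dd\mu=0\quad\text{a.s.,}
\end{equation}
where $M^\varphi$ is built with $\Q=\mu$.

\medskip
{\it Step 3.} Let $s<t$ range over the rationals. Let $\varphi$ range over a countable subset of $C^2_c(\R^2)$ that is dense for the uniform norm of the derivatives of order at most $2$. Let $\Phi$ range over a countable family that contains $1$, is stable under products, and generates the $\sigma$-field of the past up to time $s$. Outside one null set, \eqref{MPint} and \eqref{mart} hold for all these choices. The monotone class theorem and dominated convergence, justified by \eqref{estb} and \eqref{MPint}, then show that $M^\varphi$ is a $\mu$-martingale for every $\varphi\in C^2_c(\R^2)$.
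\end{proof}

\section{Discussion about the constants}\label{sec:const}

Theorem~\ref{main} is now proved, and it remains to see that it covers the whole range of \cite{FT}. We recall the threshold of \cite[Section 6]{FT}, writing $q=2(\gamma-1)$ in place of the exponent $\gamma$ used there. For $q\in(1,2)$ and $\alpha>0$, let $\beta=4\alpha/\theta$ and
\begin{gather*}
C_0=\sup_{u\geq0}\sqrt u\,(1+\beta u)^{3/2}e^{-u},\qquad
\kappa_1=3\Big(\frac q{q+2}\Big)^{\frac1q},\qquad
\kappa_2=\frac{q+1}{q-1}\Big(\frac q{q+2}\Big)^{1-\frac1q},\\
C_1=\frac q2(1-2\alpha q),\qquad
C_2=\frac{q\sqrt{\alpha\theta}\,C_0\kappa_1\kappa_2}{4\pi},\qquad
C_3=\frac{\sqrt\theta\,C_0\kappa_1}{4\pi\sqrt\alpha\,(2-q)} .
\end{gather*}
Then $\chi^*_{\theta,p}$ is the supremum of the numbers $\chi>0$ such that
\begin{equation}\label{old}
\chi C_2+(\chi C_3)^q<C_1
\end{equation}
for some $q\in(1,\frac{2p}{p+2})$ and some $\alpha\in(0,\frac1{2q})$.

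\begin{proposition}\label{compare}
If \eqref{old} holds, then $\chi\Lambda(q,\delta)<1$ for some $\delta>0$. Consequently, $\bar\chi_{\theta,p}\geq\chi^*_{\theta,p}$ for all $\theta>0$ and $p>2$.
\end{proposition}

\begin{proof}
Set $A=2\sqrt e\,C_0$ and $\delta=1/(A\sqrt\beta)$. Taking $u=3/4$ in $C_0$ gives
$$
A\geq\sqrt3\,e^{-1/4}\Big(1+\frac{3\beta}4\Big)^{3/2}\geq\frac43\Big(1+\frac{9\beta}8\Big),\qquad\text{whence}\qquad\ell^2\beta\leq3A-4\leq\Big(A-\frac1A\Big)^2 .
$$
The last inequality amounts to $(A-1)(A-2)+A^{-2}\geq0$. This is clear if $A\geq2$, and follows from $(A-1)(A-2)\geq-\frac14$ otherwise. As $A>1$, we obtain $\ell\sqrt\beta\leq A-1/A$, that is, $\ell+\delta\leq A/\sqrt\beta$. Hence $\Lambda(q,\delta)^q=a_1^q+a_2^q$, where
$$
a_1=\frac{\ell+\delta}{2\pi\sqrt e\,(2-q)}\leq\frac{C_0}{\pi\sqrt\beta\,(2-q)}=\frac{2C_3}{\kappa_1},\qquad
a_2=\frac{q\theta}{4\pi\sqrt e\,(q-1)\delta}=\frac{q\sqrt{\alpha\theta}\,C_0}{\pi(q-1)} .
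$$
Since $(3/2)^q\geq1+q/2$, we have $(2/\kappa_1)^q\leq2/q$, so $a_1^q\leq\frac2qC_3^q$. Since $\kappa_1\kappa_2=\frac{3q(q+1)}{(q-1)(q+2)}\geq\frac{2q}{q-1}$, we have $a_2\leq\frac2qC_2$. Thus \eqref{old} implies $(\chi a_1)^q+\chi a_2<\frac2qC_1<1$. In particular $(\chi a_2)^q\leq\chi a_2$, and $(\chi\Lambda(q,\delta))^q<1$ follows.
\end{proof}

We end with the numerical values announced in the introduction.

\begin{remark}
(i) For $p>2$, taking $\delta=\sqrt\theta$ and $q$ close to $1$ gives $\liminf_{\theta\to0}\bar\chi_{\theta,p}\geq2\pi\sqrt{e}/\ell>4.88$.

\smallskip
(ii) For $p>10/3$, taking $q=5/4$ and $\delta=1.2$ gives $\bar\chi_{1,p}>1.79$.

\smallskip
(iii) For $p>10/3$, taking $q=5/4$ and $\delta=\sqrt{15\theta/8}$ gives $\liminf_{\theta\to\infty}\sqrt\theta\,\bar\chi_{\theta,p}>3.25$.
\end{remark}

\end{document}
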